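# Eigenvalue asymptotics for complex polynomial potentials from a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shin's eigenvalue asymptotics for Schrödinger equations with a complex polynomial potential and decay along two rays. The spectral determinant is written as a telescoping sum of Wronskians that are known exactly. The only estimate for solutions that we need is the Liouville–Green approximation along a straight line. As a complement, we show that the starting index in Shin's formula is always zero.

## 1. Introduction

Fix integers $m\ge3$ and $1\le\ell\le m-1$. For $a\in\mathbb C^m$ put
$$P(x)=a_1x^{m-1}+\dots+a_m,\qquad \rho=\frac12+\frac1m,\qquad \theta=\frac{(\ell+1)\pi}{m+2}.$$
Shin [S1] studies the equation $-u''+[(-1)^\ell(iz)^m-P(iz)]u=\lambda u$, with $u$ decaying along the rays $\arg z=-\frac\pi2\pm\theta$. In the variable $x=iz$ the problem is
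$$y''=Qy,\qquad Q(x)=\lambda-(-1)^\ell x^m+P(x),\qquad y\to0\ \text{ along }\arg x=\pm\theta. \tag{1}$$

By Lemma 2 below, the solution that decays on either ray is unique up to a factor. It decays exponentially and can locally be chosen holomorphic in $\lambda$. The eigenvalues are the zeros of the Wronskian $W(f,g)=fg'-f'g$ of these two solutions. The algebraic multiplicity of an eigenvalue is the order of the zero, which does not depend on the normalization.

Let $b_{j,k}$ be the coefficient of $x^{mk-j}$ in $\binom{1/2}{k}P(x)^k$, and let $B(s,t)=\Gamma(s)\Gamma(t)/\Gamma(s+t)$. For $j\ge0$ define
$$c_j=\frac2m\sum_{j/m\le k\le j}(-1)^{\ell k}\,b_{j,k}\,B\Big(k+\frac{1-j}m,\ \frac32-k\Big),\qquad d_j=2i\,c_j\sin\frac{(1-j)\ell\pi}m. \tag{2}$$
Note that $c_0>0$ and $d_0/i>0$. Powers of $\lambda$ are principal. **All estimates and all thresholds in $\lambda$ or $n$ are uniform for $a$ in a compact set.**

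**Theorem A (Shin).** *The eigenvalues of (1), repeated according to multiplicity, can be numbered $(\lambda_n)_{n\ge n_0}$ in order of nondecreasing modulus so that*
$$(2n+1)\pi i=\sum_{j=0}^{m+1}d_j\,\lambda_n^{\rho-j/m}+O(|\lambda_n|^{-\rho})\qquad(n\to\infty). \tag{3}$$
*Moreover $|\lambda_n|\to\infty$ and $\arg\lambda_n\to0$. For large $n$, the eigenvalue $\lambda_n$ is simple and $|\lambda_n|<|\lambda_{n+1}|$.*

The terms with $j>\frac{m+2}2$ are $o(1)$. Dropping them and taking $a_m=0$ gives the main theorem of [S1], Theorem 1.2 there. We check in §4 that the coefficients agree. The sharper form (3) is that of [S4].

**Theorem B.** *For all $m$, $\ell$ and $P$, one has $n_0=0$.*

### Previous work

Sibuya [Si] found the leading term for $\ell=1$, and Shin [S2, S3] refined it. Expansions to all orders were obtained by Helffer and Robert [HR] in the self-adjoint case and by Fedoryuk [F] for $\ell=\lfloor m/2\rfloor$.

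The only proofs I know for all $\ell$ and $P$ are those of [S1] and [S4], which follow the same plan. They start from Sibuya's large-$\lambda$ asymptotics and from the expansions of the Stokes multiplier in [S2]. They reach more distant pairs of sectors by inductions, each valid in its own range of $\arg\lambda$. The proof in [S1] then treats six cases, according to the size of $\ell$ and the parities of $\ell$ and $m$, and evaluates several regularized integrals.

The index $n_0$ is left undetermined in [S1], and is shown to be independent of $P$ in [S3, S4]. Ramond [R] recently counted the eigenvalues exactly for $P=0$ and odd $m$, using cross-ratios, Blaschke products and the Sibuya–Shin asymptotics. This gives $n_0=0$ for odd $m$.

### What is new

The main contribution is the proof of Theorem A in §§2–4. It uses none of the results above, and it has no induction on $\ell$, no parity cases and no regularized integrals. Theorem B, proved in §5, appears to be new for even $m$ with $\ell\ne m/2$. It is not needed for Theorem A.

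The difficulty is that the two decaying solutions can have the same WKB approximation near the origin, so that their Wronskian is lost in the error term. We insert the solutions $y_p$ that decay in the intermediate sectors and use
$$\frac{W(y_{-\ell-1},y_{\ell+1})}{y_{-\ell-1}\,y_{\ell+1}}=\sum_{\nu=-\ell,\,-\ell+2,\dots,\,\ell}\frac{W(y_{\nu-1},y_{\nu+1})}{y_{\nu-1}\,y_{\nu+1}}. \tag{4}$$
This holds because $W(f,g)/(fg)=g'/g-f'/f$. The numerators on the right are known exactly. At one well-chosen point, all the denominators are nearly equal. Only relative errors remain.

The ingredients are classical. Lemma 2 is the Liouville–Green estimate [O, Ch. 6], and Lemma 3 is a form of the connection formula at a simple turning point [F]. Sums like (4) are familiar from Baxter's relation in the ODE/IM correspondence, which is surveyed in [DDT]. We prove everything we use.

## 2. Three lemmas

Throughout, $\nu$ denotes an integer congruent to $\ell$ modulo 2, and $p$ an integer congruent to $\ell+1$ modulo 2.

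### Action integrals

Let $|\lambda|$ be large and $|\arg\lambda|<\pi$. The zeros of $Q$ are then simple, and they are
$$x_\nu=e^{i\nu\pi/m}\lambda^{1/m}(1+o(1)).$$
They are the vertices of a nearly regular convex polygon $\Pi$ around $0$. On $\Pi$ take the branch of $\sqrt Q$ with $\sqrt{Q(0)}\sim\lambda^{1/2}$, and put
$$I_\nu=2\int_0^{x_\nu}\sqrt Q\,dx,\qquad A(\lambda)=I_\ell-I_{-\ell}.$$

**Lemma 1.** *For large $|\lambda|$ there are convergent expansions*
$$I_\nu=\sum_{j\ge0}c_j\,e^{i\nu\pi(1-j)/m}\lambda^{\rho-j/m},\qquad A(\lambda)=\sum_{j\ge0}d_j\,\lambda^{\rho-j/m}.$$

*Proof.* Substitute $x=\tau t$, where $\tau=e^{i\nu\pi/m}\lambda^{1/m}$. Then
$$Q=\lambda(1-t^m+g),\qquad g=(-1)^\ell\sum_{j=1}^m a_j\tau^{-j}t^{m-j}.$$
Let $C$ be a fixed contour that runs from $0$ along the real axis, circles $1$ once counterclockwise at a small distance, and returns to $0$. The square root changes sign around the zero $x_\nu/\tau$, so
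$$I_\nu=\lambda^{1/2}\tau\int_C(1-t^m+g)^{1/2}\,dt.$$
Since $1-t^m$ is bounded away from $0$ on $C$, the binomial series gives, uniformly on $C$ for large $|\tau|$,
$$(1-t^m+g)^{1/2}=\sum_{j,k}(-1)^{\ell k}b_{j,k}\,\tau^{-j}\,t^{mk-j}(1-t^m)^{1/2-k}.$$
For integers $M\ge0$,
$$\int_C t^M(1-t^m)^{\beta-1}dt=\frac{1-e^{2\pi i\beta}}m\,B\Big(\frac{M+1}m,\beta\Big).$$
For $\operatorname{Re}\beta>0$ this follows by collapsing $C$ onto $[0,1]$, and it extends to other $\beta$ by analytic continuation. Taking $M=mk-j$ and $\beta=\frac32-k$ gives $I_\nu=\lambda^{1/2}\sum_jc_j\tau^{1-j}$. Both expansions follow. ∎

### Solutions along straight rays

In the rest of this section $\lambda$ is arbitrary. For integers $k$ put $\theta_k=k\pi/(m+2)$, so that $\theta=\theta_{\ell+1}$. The Stokes sectors are
$$S_p=\{x\neq0:\ \theta_{p-1}<\arg x<\theta_{p+1}\}.$$
Let $\omega\in S_p$. Call the ray $x+\omega[0,\infty)$ **good** if $\omega^2Q\notin(-\infty,0]$ at each of its points. We need two observations.

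**(G1)** *The ray is good for all large $x\in\overline{S_p}$.* Such a ray stays in the far part of $\overline{S_p}$. There
$$\arg(\omega^2Q(x))=2(\arg\omega-\theta_p)+m(\arg x-\theta_p)+o(1), \tag{5}$$
which lies in a compact subinterval of $(-\pi,\pi)$.

**(G2)** *A good ray stays good under small changes of $x,\omega,\lambda,a$, with a uniform bound $|Q(x+t\omega)|\ge c(1+t)^m$, $c>0$.* Indeed, $(1+t)^{-m}\omega^2Q(x+t\omega)$ is jointly continuous in these parameters and in $t\in[0,\infty]$. At $t=\infty$ it is nonzero, with argument $(m+2)(\arg\omega-\theta_p)\in(-\pi,\pi)$.

Let $\Omega$ be the open set of starting points of good rays with direction $\omega$. Any compact subset of $\Omega$ can be slid within $\Omega$, in the direction $\omega$, into a far translate of $S_p$. This translate is convex and lies in $\Omega$ by (G1). So $\Omega$ is connected and simply connected.

On $\Omega$, the direction $\omega$ **selects** the branch of $\sqrt Q$ with $\operatorname{Re}(\omega\sqrt Q)>0$. Let $Q^{1/4}$ be either square root of this branch, and put
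$$F=Q^{-1/4}(Q^{-1/4})''=\frac{5Q'^2}{16Q^{5/2}}-\frac{Q''}{4Q^{3/2}},\qquad V(x)=\int_x^{x+\omega\infty}|F(t)|\,|dt|,\qquad \eta=V+\Big|\frac{Q'}{Q^{3/2}}\Big|.$$
Since $F=O(|x|^{-m/2-2})$, we have $\eta(x)\to0$ as $x\to\infty$ in $\overline{S_p}$.

**Lemma 2.** *Let $\xi+\omega[0,\infty)$ be a good ray with $\omega\in S_p$, and let $\zeta(x)=\int_\xi^x\sqrt Q$ on $\Omega$. There is a solution $y$ of $y''=Qy$, locally holomorphic in $(\lambda,a)$, such that*
$$y=Q^{-1/4}e^{-\zeta}(1+O(\eta)),\qquad y'=-Q^{1/4}e^{-\zeta}(1+O(\eta)) \tag{6}$$
*at all points of $\Omega$ where $\eta\le1$, with absolute constants. It decays exponentially along $\arg x=\theta_p$, and every solution tending to $0$ there is a multiple of it.*

We call $y$ the solution *attached* to the ray.

*Proof.* The substitution $y=Q^{-1/4}e^{-\zeta}w$ turns the equation into
$$(Q^{-1/2}e^{-2\zeta}w')'=-Fe^{-2\zeta}w.$$
Consider the integral equation
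$$w(x)=1-\frac12\int_x^{x+\omega\infty}\big(1-e^{2\zeta(x)-2\zeta(t)}\big)F(t)w(t)\,dt.$$
Because $\operatorname{Re}\zeta$ increases along the ray, the exponential has modulus at most $1$. So the $n$th term of the iteration series is at most $V^n/n!$ in modulus. By (G2), the terms are holomorphic in $(x,\lambda,a)$ and the series converges locally uniformly. Differentiating the integral equation gives
$$Q^{-1/2}w'(x)=\int_x^{x+\omega\infty}e^{2\zeta(x)-2\zeta(t)}F(t)w(t)\,dt.$$
Hence $w$ solves the differential equation, and both $|w-1|$ and $|Q^{-1/2}w'|$ are at most $e^V-1$. This proves (6). Like every solution, $y$ extends to an entire function of $x$.

Along $\arg x=\theta_p$, formula (5) gives $\zeta\sim\frac2{m+2}|x|^{(m+2)/2}$, so $y$ and $y'$ decay exponentially. If a solution $v$ tends to $0$ there, then $v''=Qv$ grows at most polynomially, and so does $v'$. The constant $W(v,y)$ is therefore $0$. ∎

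### The Wronskian of neighbours

**Lemma 3.** *Let $L_\pm$ be good rays from the same point $\xi$, with directions in $S_{\nu\pm1}$. Suppose that they select the same value of $\sqrt{Q(\xi)}$, and that the convex wedge between them contains exactly one zero $x_\nu$ of $Q$, which is simple. Let $y_\pm$ be the attached solutions, formed with the same value of $Q(\xi)^{1/4}$. Then, exactly,*
$$W(y_-,y_+)=2i\exp\Big(-2\int_\xi^{x_\nu}\sqrt Q\,dx\Big),$$
*where the integral is along the segment and starts with the selected branch.*

*Proof.* Let $X$ be a far point on the ray $\arg x=\theta_\nu$, which is the common edge of the two sectors. Join $\xi$ to $X$ by following $L_\pm$ and then the circle $|x|=|X|$. By (G1), these two paths lie in the respective domains $\Omega_\pm$. Subscripts $\pm$ will denote the corresponding branches.

Going out along the first path and back along the second circles $x_\nu$ once counterclockwise, and circles no other zero. Therefore $Q_-^{1/4}(X)=i\,Q_+^{1/4}(X)$. In particular, the two square roots are opposite at $X$. So $\zeta_-(X)+\zeta_+(X)$ is the integral of $\sqrt Q$ continued around this loop. Collapsing the loop onto the segment shows that it equals $2\int_\xi^{x_\nu}\sqrt Q$.

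Now (6) gives
$$W(y_-,y_+)=\big(i-i^{-1}+o(1)\big)\,e^{-\zeta_-(X)-\zeta_+(X)}\qquad(X\to\infty).$$
The Wronskian is constant, so the claim follows. ∎

## 3. The quantization condition

The substitution $x\mapsto-x$ replaces $(\ell,P(x))$ by $(m-\ell,P(-x))$ and preserves eigenvalues and multiplicities. It multiplies $b_{j,k}$ by $(-1)^{mk-j}$. Both $c_j$ and the sine in (2) are then multiplied by $(-1)^j$, so $d_j$ is unchanged. **We may therefore assume that $\ell\le m/2$, that is, $\theta\le\pi/2$.**

The two cases below cover every direction in the $\lambda$-plane.

**Proposition 4.** *Fix $\phi$, and let $D=\{\lambda:|\lambda-r^me^{i\phi}|<\delta r^m\}$. If $\delta=\delta(\phi)>0$ is small enough, the following hold for all large $r$.*

*(i) If $\pi-2\theta<\phi<\pi+2\theta$, then $D$ contains no eigenvalue.*

*(ii) If $|\phi|\le\pi-2\theta$, then the eigenvalues in $D$ are, with multiplicity, the zeros of $1+e^{A+E}$. Here $E$ is holomorphic in $D$ and $E=O(|\lambda|^{-\rho})$ uniformly in $r$.*

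*Proof.* For $\lambda\in D$, the polynomial $r^{-m}Q(rx)$ has the same form as $Q$, with parameters $\lambda r^{-m}$ and $a_jr^{-j}$. It is thus a small perturbation of
$$q(x)=e^{i\phi}-(-1)^\ell x^m.$$
By (G2), if a fixed ray is good for $q$, then its dilate by $r$ is good for $Q$, once $\delta$ is small and $r$ is large. At the starting point of the dilated ray, scaling and the bound in (G2) give
$$\eta=O(r^{-(m+2)/2})=O(|\lambda|^{-\rho}). \tag{7}$$

Put $\psi_p=\phi+2\theta_p$. Then
$$e^{2i\theta_p}q(te^{i\theta_p})=e^{i\psi_p}+t^m. \tag{8}$$
So the ray $e^{i\theta_p}[0,\infty)$ is good for $q$ unless $e^{i\psi_p}=-1$. It selects $\sqrt{q(0)}=\pm e^{i\phi/2}$, where the sign is that of $\cos(\psi_p/2)$.

**Case (i).** Here $-\pi<\psi_{-\ell-1}<\pi<\psi_{\ell+1}<3\pi$. Both boundary rays are good, and they select opposite square roots at $0$. By (6) and (7), the Wronskian of the attached solutions is $\pm2i+O(|\lambda|^{-\rho})$, which is not zero.

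**Case (ii).** Let $p$ run over $-\ell-1,-\ell+1,\dots,\ell+1$. Then $|\psi_p|<\pi$, except that possibly $\psi_{\ell+1}=\pi$ or $\psi_{-\ell-1}=-\pi$. In these borderline cases a boundary ray hits a zero of $q$. We therefore move the common starting point slightly to the left, and use the rays
$$L_p=-2\varepsilon+\omega_p[0,\infty),\qquad \omega_p=e^{i\theta_p}+\varepsilon.$$
The small number $\varepsilon>0$ is fixed before $\delta$ and $r$.

*Step 1: each $L_p$ is good for $q$ and selects the value of $\sqrt{q(-2\varepsilon)}$ near $e^{i\phi/2}$.*

If $|\psi_p|<\pi$, this follows from (8) and (G2). Suppose that $p=\ell+1$ and $\psi_p=\pi$. With $\beta=\varepsilon e^{-i\theta}$, we have
$$\omega_p^2\,q(-2\varepsilon+t\omega_p)=(1+\beta)^2\big[(t+\beta(t-2))^m-1\big].$$
For bounded $t$, the imaginary part of this is
$$\varepsilon\sin\theta\,\big[2(1-t^m)+mt^{m-1}(2-t)\big]+O(\varepsilon^2).$$
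The bracket is positive on $[0,1]$, hence on $[0,t_1]$ for some $t_1>1$. So the imaginary part is positive on $[0,t_1]$ for small $\varepsilon$. The part $t\ge t_1$ of the ray is good for $\varepsilon=0$ by (8), hence for small $\varepsilon$ by (G2).

At $t=0$ the value lies near $-1$ in the upper half-plane. So the selected root has $\omega_p\sqrt q$ near $i=e^{i\theta}e^{i\phi/2}$, as claimed. The case $\psi_{-\ell-1}=-\pi$ is the complex conjugate of this one.

*Step 2: for $|\nu|\le\ell$, the wedge between $rL_{\nu-1}$ and $rL_{\nu+1}$ contains $x_\nu$ and no other zero of $Q$.*

The zeros of $q$ are $e^{i\alpha_\nu}$, where $\alpha_\nu=(\phi+\nu\pi)/m$. Also $\theta_p=(\phi+p\pi-\psi_p)/m$. Thus $|\psi_p|<\pi$ says exactly that $\alpha_{p-1}<\theta_p<\alpha_{p+1}$. For small $\varepsilon$, the ray $L_p$ then passes between the zeros with indices $p-1$ and $p+1$.

The same holds in the borderline cases. There $\alpha_{\pm\ell}=\pm\theta$, and the zero $e^{\pm i\theta}$ lies on the inner side of $L_{\pm(\ell+1)}$, because $\arg(e^{i\theta}+2\varepsilon)<\arg(e^{i\theta}+\varepsilon)$. The claim follows, since $x_\nu/r$ is close to $e^{i\alpha_\nu}$.

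*Step 3: telescoping.*

Put $\xi=-2\varepsilon r$, which lies in $\Pi$. By Step 1, all the rays $rL_p$ select at $\xi$ the branch of $\sqrt Q$ used in Lemma 1. Let $y_p$ be the attached solutions, formed with a common value of $Q(\xi)^{1/4}$. By (6), (7) and Lemma 3,
$$y_p(\xi)=Q(\xi)^{-1/4}\big(1+O(|\lambda|^{-\rho})\big),\qquad W(y_{\nu-1},y_{\nu+1})=2i\,e^{J-I_\nu},$$
where $J=2\int_0^\xi\sqrt Q$. Evaluating (4) at $\xi$ gives
$$W(y_{-\ell-1},y_{\ell+1})=2i\,e^{J}\sum_{\nu=-\ell,\,-\ell+2,\dots,\,\ell}e^{-I_\nu}\big(1+O(|\lambda|^{-\rho})\big). \tag{9}$$
Each error term is holomorphic in $D$.

*Step 4: only the two end terms matter.*

By Lemma 1,
$$\operatorname{Re}I_\nu=c_0|\lambda|^\rho\Big[\cos\Big(\rho\phi+\frac{\nu\pi}m\Big)+O(\delta)+o(1)\Big].$$
These angles lie in $[-\frac\pi2,\frac\pi2]$, because $\rho(\pi-2\theta)+\ell\pi/m=\pi/2$. The cosine is strictly concave on this interval. Its values for $|\nu|<\ell$ therefore exceed the smaller of its two values for $\nu=\pm\ell$.

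So for small $\delta$, the interior terms of (9) are exponentially small relative to one of the end terms, throughout $D$. We absorb them into the error of that term and obtain
$$W(y_{-\ell-1},y_{\ell+1})=2i\,e^{J-I_\ell}\big(1+O(|\lambda|^{-\rho})\big)\big(1+e^{A+E}\big), \tag{10}$$
with $E$ holomorphic and $O(|\lambda|^{-\rho})$. ∎

## 4. Proof of Theorem A

By (G1) and Lemma 2, the eigenvalues are locally the zeros of a holomorphic function. By Proposition 4(i) they do not fill the plane. The identity theorem shows that each bounded set contains finitely many of them, counted with multiplicity.

**Every large eigenvalue has an index.** Cover the unit circle by finitely many discs $|\lambda-e^{i\phi}|<\delta(\phi)$. By Proposition 4, every large eigenvalue satisfies $|\arg\lambda|<\pi$ and
$$A(\lambda)=(2n+1)\pi i+O(|\lambda|^{-\rho}) \tag{11}$$
for a unique integer $n$, which we call its index. We have $A(\lambda)\sim d_0\lambda^\rho$ and $|\arg\lambda^\rho|\le5\pi/6$. Hence $n$ is large and positive, and
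$$\lambda=\mu_n(1+o(1)),\qquad\text{where }\mu_n>0\text{ is defined by }d_0\mu_n^\rho=(2n+1)\pi i.$$

**Every large index occurs exactly once.** Apply Proposition 4(ii) with $\phi=0$ and $r^m=\mu_n$. The eigenvalues of index $n$ are, with multiplicity, the zeros in $|\lambda-\mu_n|<\delta\mu_n/2$ of
$$A+E-(2n+1)\pi i=d_0(\lambda^\rho-\mu_n^\rho)+o(\mu_n^\rho).$$
On the boundary circle, $|\lambda^\rho-\mu_n^\rho|$ is at least a positive constant times $\mu_n^\rho$. By Rouché's theorem there is exactly one zero $\lambda_n$, and it is simple. Formula (3) now follows from (11) and Lemma 1, because $\rho-\frac{m+2}m=-\rho$.

**The index orders the large eigenvalues by modulus.** By Lemma 1, $A'(\lambda)\sim\rho d_0\lambda^{\rho-1}$. Therefore
$$2\pi i+o(1)=A(\lambda_{n+1})-A(\lambda_n)=(\lambda_{n+1}-\lambda_n)\,\rho d_0\mu_n^{\rho-1}(1+o(1)).$$
So the arguments of both $\lambda_{n+1}-\lambda_n$ and $\lambda_n$ tend to $0$, and $|\lambda_{n+1}|>|\lambda_n|$ for large $n$. Numbering the finitely many remaining eigenvalues downwards defines $n_0$. ∎

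For real $a$, the spectrum of (1) is invariant under conjugation. Theorem A then shows that all large eigenvalues are real and positive, which is the $\mathcal{PT}$-symmetry result of [S1].

### Agreement with the coefficients in [S1]

Our $b_{j,k}$ are those of [S1], by the multinomial theorem. Put $s=(j-1)/m$.

- For $j=0$, formula (2) gives $d_0=2i\sqrt\pi\,\sin(\ell\pi/m)\,\Gamma(1+\frac1m)/\Gamma(\frac32+\frac1m)$. For $j=1$ it gives $d_1=0$.

- For $2\le j\le\frac{m+1}2$, Shin's constant is
$$K_{m,j,k}=-\frac{2k-1}{m+2-2j}B\big(k-s,\tfrac12+s\big)=\frac1mB\big(k-s,s-\tfrac12\big).$$
The reflection formula for $\Gamma$ gives $\cos(\pi s)\,B(k-s,s-\frac12)=(-1)^kB(k-s,\frac32-k)$. Hence
$$d_j=-4i\sin(\ell\pi s)\cos(\pi s)\sum_{k=1}^j(-1)^{(\ell+1)k}K_{m,j,k}\,b_{j,k}.$$

- For even $m$ and $j=\frac{m+2}2$, we have $B(k-\frac12,\frac32-k)=(-1)^{k+1}\pi$. Hence $d_j=0$ for even $\ell$, and $d_j=(-1)^{(\ell-1)/2}\frac{4\pi i}m\sum_{k=1}^jb_{j,k}$ for odd $\ell$.

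These are exactly the coefficients $d_{\ell,j}(a)$ of [S1, Theorem 1.2].

## 5. Complement: proof of Theorem B

**Reduction to $P=0$.** We argue as in [S3]. The Wronskians and $E$ depend holomorphically on $a$. By Hurwitz's theorem, $\lambda_n$ is continuous in $a$ for large $n$, and the number of eigenvalues inside a circle separating $\lambda_{n-1}$ from $\lambda_n$ is locally constant in $a$. This number is $n-n_0$. So $n_0$ does not depend on $a$, and we take $P=0$. Then $A=d_0\lambda^\rho$.

**An entire determinant.** Let $y$ be any solution from Lemma 2 with $p=\pm(\ell+1)$. On the ray $\arg x=\pm\theta$ we have $e^{\pm i\theta}\sqrt Q=|x|^{m/2}+O(|x|^{-m/2})$. Since $m\ge3$, the limit
$$Z_\pm=\lim_{x\to\infty}\Big(\zeta(x)-\tfrac2{m+2}|x|^{(m+2)/2}\Big)$$
along this ray exists, locally uniformly in $\lambda$.

Up to a constant of modulus one, $e^{Z_\pm}y$ is the unique solution $f_\pm$ asymptotic to $|x|^{-m/4}\exp(-\frac2{m+2}|x|^{(m+2)/2})$ on the ray. Hence $\Delta(\lambda)=W(f_-,f_+)$ is entire, and its zeros are the eigenvalues.

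**Counting its zeros.** For a large integer $N$, consider the circle $\lambda=r^me^{i\varphi}$, $|\varphi|\le\pi$, where $d_0r^{m\rho}=2\pi iN$. By (3), it encloses exactly $N-n_0$ zeros of $\Delta$.

Cut the range of $\varphi$ into finitely many intervals, independent of $N$, so that each arc lies in a disc of Proposition 4. Make $\varphi=0$ one of the cuts. On each arc, $\Delta$ is a constant times $e^{Z_++Z_-}$ times the Wronskian computed in that proposition. That Wronskian is $\pm2i+o(1)$ in case (i), and is given by (10) in case (ii).

Since $Q(rx)=r^m(e^{i\varphi}-(-1)^\ell x^m)$, scaling shows that each of $Z_\pm$, $J$ and $I_\nu$ equals $N$ times a continuous function of $\varphi$ alone. It remains to examine the last factor of (10), in which $A=2\pi iNe^{i\rho\varphi}$.

- If $0\le\varphi\le N^{-2/3}$, then $\operatorname{Im}A=2\pi N+o(1)$.
- If $N^{-2/3}\le\varphi<\pi$, then $e^A=o(1)$.

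In both ranges, $1+e^{A+E}$ is nonzero and has principal argument $o(1)$. For $\varphi\le0$, write $1+e^{A+E}=e^{A+E}(1+e^{-A-E})$ and argue in the same way.

Thus the increment of $\arg\Delta$ along each arc is a constant times $N$, plus $o(1)$. The argument principle gives
$$N-n_0=CN+o(1)\qquad(N\to\infty),$$
with $C$ independent of $N$. This forces $C=1$ and $n_0=0$. ∎
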